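\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\rv}{\rho^\vee}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}

\title[Singular solutions of the banded Kostant-Toda lattices]
{On the singular solutions of the $\ell$-banded Kostant-Toda lattices for the Lie algebras of finite and affine type}
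\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Laurent series solutions of the $\ell$-banded Kostant-Toda ($\ell$-KT) lattice, open or periodic, for every bandwidth and every Lie algebra of finite or affine type. They form finitely many affine spaces, indexed by the Weyl group elements which satisfy a height condition. We give closed formulas for the dimensions, the Kowalevski exponents and the orders of the zeros of the $\tau$-functions. The families correspond to the regions of a hyperplane arrangement. In particular, in untwisted affine type of rank $r$ and Coxeter number $h$ there are $(kh+1)^r$ of them for $\ell=kh-1$ and $\ell=kh$. In finite type we also find, for every spectrum, the dimension of the set of $\ell$-banded solutions in each Bruhat cell.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

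\section{Introduction}
The subject of this paper is the blow-up of solutions of the banded Kostant-Toda lattices. Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra, or the loop algebra of an affine Cartan matrix, twisted or not. Let $X_i,H_i,Y_i$ be its Chevalley generators, $\Sigma^+$ its positive roots and $W$ its Weyl group, and put $e=\sum_iX_i$. The Kostant-Toda lattice is
\begin{equation}\label{eq:KT}
\frac{dL}{dt}=[e+a,L],\qquad L=e+a+L_-,\quad a\in\h,\quad L_-\in\n_-.
\end{equation}
The $\ell$-KT lattice is its restriction to those $L$ for which $L_-$ involves only roots of height at most $\ell$. In type $A_{n-1}$ such an $L$ is a Hessenberg matrix with $\ell$ subdiagonals, and in type $A^{(1)}_{n-1}$ it is an $n$-periodic difference operator of the same shape (cf. \cite{vMM}). More generally, we may allow the roots in any \emph{Hessenberg set} $\Psi$, that is, any finite lower ideal of $\Sigma^+$ (cf. \cite{DSV} in finite type). We call the result the $\Psi$-KT lattice.

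The singular solutions are well understood at the two extreme bandwidths. For $\ell=1$ they are indexed by the subsets of the Dynkin diagram in finite type (Flaschka and Haine \cite{FH}), and by its proper subsets in affine type (Adler and van Moerbeke \cite{AvM91}). Completions of these two phase spaces are studied in \cite{AC,AHvM,JY}. For the full lattice $\Psi=\Sigma^+$ in finite type, Xie \cite{X} showed that the Laurent solutions correspond to the Bruhat cells of the flag variety, and computed their Kowalevski exponents.

The closest result for intermediate bandwidths is due to Kodama and Xie \cite[Theorem 1.4]{KX}. It states that the $\tau$-functions attached to a permutation $w$ solve the $\ell$-KT hierarchy, with bandwidth exactly $\ell$, provided that
\begin{itemize}
\item[(a)] $w(i)\ne w(j)+1$ whenever $j-i>\ell$, and
\item[(b)] $w(i)=w(i+\ell)+1$ for some $i$.
\end{itemize}
They apply this to types $A$, $B$ and $G_2$ by means of matrix representations.

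We replace this sufficient condition by a complete classification, which holds in all finite types and also for all periodic lattices. Let $r=\dim\h$ and $m_\beta=\dim\g_\beta$, so that the phase space has dimension $D=r+\sum_{\beta\in\Psi}m_\beta$. Define $\rv$ by $\beta(\rv)=\hgt(\beta)$, let $\varpi_i$ be the fundamental weights, and put
\[
\Inv(w)=\{\beta\in\Sigma^+: w\beta<0\},\qquad d(w)=|\Inv(w)\cap\Psi|.
\]
Our main result is the following (Propositions \ref{prop:pole}--\ref{prop:band} and \ref{prop:exp}--\ref{prop:tau}).

\begin{theorem}\label{thm:main}
Let $\g$ be of finite or affine type, and let $\Psi$ be a Hessenberg set.
\begin{enumerate}
\item Every formal Laurent solution of the $\Psi$-KT lattice converges. Its component $a(t)$ has at most a simple pole, with residue $\rv-w^{-1}\rv$ for a unique $w\in W$. We call $w$ the \emph{type} of the solution.
\item Solutions of type $w$ exist if and only if $w$ belongs to
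\[
W_\Psi:=\{w\in W:\ \hgt(w\beta)\ne-1\ \text{ for all }\beta\in\Sigma^+\setminus\Psi\}.
\]
\item For $w\in W_\Psi$ they form an affine space $\LL_w$ of dimension $D-d(w)$. For each of them, $\tau_i$ vanishes at $t=0$ to the order $\hgt(\varpi_i-w\varpi_i)$.
\item The Kowalevski exponents $\kappa_1,\dots,\kappa_D$ of this family are given by
\begin{equation}\label{eq:exp}
\sum_{j=1}^Dq^{\kappa_j}=rq+\sum_{\beta\in\Psi}m_\beta\,q^{1+\hgt(w\beta)}
+(1-q)\sum_{\beta\in\Inv(w)}\bigl(q^{\hgt(w\beta)}-q^{-\hgt(w\beta)}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The solutions of type $w=1$ are the holomorphic ones. The families can be counted, and they fit together into one manifold (Propositions \ref{prop:cells} and \ref{prop:regions}, Corollary \ref{cor:shi}). Let $\mathcal A_\Psi$ be the arrangement of the hyperplanes $\beta=0$, for the real roots $\beta\in\Psi$, in the affine space $\rv+\h_{\mathbb R}$.

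\begin{theorem}\label{thm:count}
The set $W_\Psi$ is in bijection with the regions of $\mathcal A_\Psi$, and $d(w)$ is the number of hyperplanes which separate the region of $w$ from $\rv$. The spaces $\LL_w$ decompose a complex manifold $\Sol_\Psi$, which contains the phase space as a dense open subset and on which the flow is complete. The Poincar\'e polynomial of $\Sol_\Psi$ is $\sum_{w\in W_\Psi}q^{2d(w)}$.

If $\g$ is of untwisted affine type with Coxeter number $h$, and $\ell=kh-1$ or $kh$ with $k\ge1$, then the $\ell$-KT lattice has exactly $(kh+1)^r$ families of Laurent solutions.
\end{theorem}

In finite type, $w$ labels the Bruhat cell which the solution hits, and the spectrum can be prescribed (Proposition \ref{prop:finite}).

\begin{theorem}\label{thm:finite}
Let $\g$ be of finite type, and fix any values of the Chevalley invariants. The Bruhat cell $\N^-\dot w\B^+/\B^+$ contains solutions of the $\Psi$-KT hierarchy if and only if $w\in W_\Psi$. These solutions then form a subvariety of the cell of pure codimension $|\Sigma^+\setminus(\Psi\cup\Inv(w))|$.
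\end{theorem}

For the $\ell$-KT lattice of type $A$, the condition $w\in W_\Psi$ is (a). Thus (a) is necessary and sufficient for the cell to contain \emph{some} $\ell$-banded solution, and Theorem \ref{thm:finite} tells when \emph{all} its points are $\ell$-banded. Condition (b) is refined, root by root, in Proposition \ref{prop:top}.

Our main tool is the Riccati transformation of Miura opers. It is used, together with the resulting Weyl group action, by Mukhin and Varchenko \cite{MV} (see \cite{VW} for affine type $A$). The idea of passing between singular strata by B\"acklund transformations appears in \cite{AvM94}. What we add is the control of the bandwidth, which these transformations do not preserve, and the observation that each of them changes the sign of exactly one Kowalevski exponent. The set $W_\Psi$ is known in other contexts. In finite type it indexes the cells of a regular nilpotent Hessenberg variety \cite{P} and the regions of an ideal arrangement \cite{ST}. For the Shi arrangements it is the set of minimal alcoves \cite{Shi,T,DFHM}.

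Section \ref{sec:KT} introduces the lattice, its space of solutions and the B\"acklund transformations. We find the leading terms of the Laurent solutions in Section \ref{sec:lead}, and the solutions themselves in Section \ref{sec:laurent}. Section \ref{sec:regions} treats the arrangement $\mathcal A_\Psi$. Sections \ref{sec:finite} and \ref{sec:affine} are devoted to finite and affine type, respectively, and each ends with an example.

\section{The banded Kostant-Toda lattice}\label{sec:KT}

\subsection{The Lie algebras and the phase space}
Fix an indecomposable generalized Cartan matrix of finite or affine type. Let $\tilde\g=\n_-\oplus\tilde\h\oplus\n_+$ be its Kac-Moody algebra modulo the center. The simple roots $\alpha_i$ form a basis of $\tilde\h^*$, so $\rv\in\tilde\h$ is well defined. The algebra $\g$ is the subalgebra generated by the $X_i$ and $Y_i$, and $\h$ is spanned by the $H_i=[X_i,Y_i]$. We write $\bo_\pm=\h\oplus\n_\pm$, and $\g=\bigoplus_k\g_k$ for the grading by height. The component of $y\in\g$ in $\g_k$ is denoted by $y_k$. In particular $L_0=a$.

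We use the following standard facts \cite[Chapters 3, 5, 8 and \S14.3]{K}.
\begin{itemize}
\item[(F1)] There is a finite-dimensional simple Lie algebra $\bar\g$ and an embedding $\g\subset\bar\g[\zeta,\zeta^{-1}]$ with $\g_k\subset\zeta^k\bar\g$. The elements of $\h$ are semisimple in $\bar\g$, and each $\ad Y_i$ is nilpotent. Writing $e=\zeta\Lambda$, the element $\Lambda\in\bar\g$ is regular nilpotent in finite type and regular semisimple in affine type.
\item[(F2)] The group $W$ preserves $\rv+\h_{\mathbb R}$, and every point of this space is $W$-conjugate to a dominant one. The hyperplanes of the real roots cut it into chambers, and $w\mapsto w^{-1}\rv$ gives a bijection from $W$ to the set of chambers.
\end{itemize}

A finite set $\Psi\subset\Sigma^+$ is a Hessenberg set if $\beta\in\Psi$ and $\beta-\alpha_i\in\Sigma^+$ imply $\beta-\alpha_i\in\Psi$. The basic example is $\Psi_\ell=\{\beta\in\Sigma^+:\hgt(\beta)\le\ell\}$. Put
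\[
\HH_\Psi=\bo_+\oplus\bigoplus_{\beta\in\Psi}\g_{-\beta},\qquad V_\Psi=\bo_-\cap\HH_\Psi,\qquad \M_\Psi=e+V_\Psi.
\]
Since $\HH_\Psi$ is a $\bo_+$-module, \eqref{eq:KT} restricts to $\M_\Psi$, and this is the $\Psi$-KT lattice. In components it reads
\begin{equation}\label{eq:comp}
\dot L_{-k}=[e,L_{-k-1}]+[a,L_{-k}]\qquad(k\ge0).
\end{equation}
We write $L_{-1}=\sum_ib_iY_i$, so that $\dot a=\sum_ib_iH_i$.

\subsection{The space of solutions}
The next statement is a familiar consequence of the factorization method (cf. \cite{RS}). A proof is given in Appendix \ref{app}.

\begin{proposition}\label{prop:mero}
Every local holomorphic solution of the $\Psi$-KT lattice extends to a meromorphic solution on $\C$.
\end{proposition}

Let $\Sol_\Psi$ be the set of meromorphic solutions on $\C$, and let $U_{t_0}$ be the subset of those which are holomorphic at $t_0$. Evaluation at $t_0$ is a bijection $U_{t_0}\to\M_\Psi$. Any two regular points of a solution can be joined by a path which avoids its poles. Holomorphic dependence on the initial data along such paths shows that these bijections form a holomorphic atlas. Any two solutions lie in a common chart, and countably many charts cover $\Sol_\Psi$. Hence $\Sol_\Psi$ is a complex manifold of dimension $D$. The flow acts on it by translations of $t$, and so it is complete. Convergence in $\Sol_\Psi$ implies uniform convergence on compact sets which contain no pole of the limit.

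In the variables
\begin{equation}\label{eq:x}
x(t)=e+\sum_{k\ge0}t^{k+1}L_{-k}(t),
\end{equation}
the system \eqref{eq:comp} becomes
\begin{equation}\label{eq:F}
t\dot x=F(x):=x-[\mu(x)-e,\,x],\qquad\text{where}\quad\mu(x):=\rv-x_0.
\end{equation}
The group $\C^\times$ acts holomorphically on $\Sol_\Psi$ by $(z\cdot L)_{-k}(t)=z^{k+1}L_{-k}(zt)$. Since $(z\cdot L)(1)=x(z)$, the generator of this action in the chart $U_1$ is the vector field $F$.

\subsection{The B\"acklund transformations}
Fix $i$. For an integer $N\ge0$, the roots $\sum_jc_j\alpha_j\in\Sigma^+$ with $\sum_{j\ne i}c_j\le N$ form a Hessenberg set $\Psi$, which is finite because root strings are finite. We call such a set \emph{$i$-stable}. In this case $\HH_\Psi$ is stable under $\ad Y_i$, we have $\alpha_i\in\Psi$, and $s_i$ permutes $\Psi\setminus\{\alpha_i\}$. Every Hessenberg set is contained in an $i$-stable one.

\begin{lemma}\label{lem:back}
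Let $\Psi$ be $i$-stable. The map $\sigma_i(L,\phi)=(L',-\phi)$, with $L'=\exp(\phi\ad Y_i)L$, is an involution of $\M_\Psi\times\C$. It preserves the system formed by \eqref{eq:KT} and
\begin{equation}\label{eq:ric}
\dot\phi=\phi^2-\alpha_i(a)\phi .
\end{equation}
We have $a'=a-\phi H_i$, and $b_j'=b_j-\delta_{ij}\dot\phi$ along solutions. The involution $\sigma_i$ also preserves the vector field
\[
\tilde F(x,\psi)=\bigl(F(x),\ \psi^2+\alpha_i(\mu(x))\psi\bigr).
\]
\end{lemma}

\begin{proof}
Put $g=\exp(\phi\ad Y_i)$. For $\eta\in\tilde\h$ we have
\begin{equation}\label{eq:g}
ge=e-\phi H_i-\phi^2Y_i,\qquad g\eta=\eta+\phi\,\alpha_i(\eta)Y_i.
\end{equation}
This gives $L'\in\M_\Psi$ and the formulas for $a'$ and $b_j'$. By \eqref{eq:ric},
\[
\dot L'=[\dot\phi Y_i+g(e+a),L']=[e+a',L'].
\]
Since $\alpha_i(a')=\alpha_i(a)-2\phi$, the function $-\phi$ satisfies \eqref{eq:ric} with $a'$ in place of $a$. Finally, the substitution \eqref{eq:x} together with $\psi=t\phi$ commutes with $\sigma_i$, and it turns the system into $t\frac{d}{dt}(x,\psi)=\tilde F(x,\psi)$.
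\end{proof}

\section{The leading terms of the Laurent solutions}\label{sec:lead}
We first show that no assumption on the orders of the poles is needed.

\begin{proposition}\label{prop:pole}
In a formal Laurent solution of the $\Psi$-KT lattice, $L_{-k}$ has a pole of order at most $k+1$.
\end{proposition}

\begin{proof}
Let $p$ be the maximum over $k\ge0$ of the pole order of $L_{-k}$ divided by $k+1$, and suppose that $p>1$. Let $c_{-k}$ be the coefficient of $t^{-p(k+1)}$ in $L_{-k}$, taken to be zero if the exponent is not an integer. Then $c=e+\sum_kc_{-k}$ is different from $e$. The left side of \eqref{eq:comp} has a pole of order less than $p(k+2)$, and so $[e+c_0,c]=0$.

Using (F1), put $s=\zeta^{-1}$ and define two polynomials with values in $\bar\g$,
\[
y(s)=\zeta^{-1}c=\Lambda+sc_0+\cdots,\qquad z(s)=\Lambda+sc_0 .
\]
They commute. Let $f$ be a homogeneous invariant polynomial on $\bar\g$. Then $f(\zeta^{-1}L)$ does not depend on $t$. Its coefficient of $s^j$ is homogeneous of weight $j$, if $L_{-k}$ is given the weight $k+1$. Taking the coefficient of $t^{-pj}$ for each $j>0$, we obtain
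\begin{equation}\label{eq:inv}
f(y(s))=f(\Lambda)\qquad\text{for all }s\in\C.
\end{equation}

We claim that $y=z$. In finite type, a nonzero component $c_{-k}$ with $k\ge1$ minimal would commute with $e$. This is impossible, since $\ad e$ is injective on $\n_-$.

In affine type, let $\mathfrak t$ be the centralizer of $\Lambda$, which is a Cartan subalgebra of $\bar\g$. By \eqref{eq:inv}, $y(s)$ is conjugate to $\Lambda$. Locally in $s$ we can write $y(s)=\Ad(g(s))\Lambda$, where $g(s)$ is holomorphic and is unique up to the maximal torus $\exp\mathfrak t$. Hence $\eta(s)=\Ad(g(s))^{-1}z(s)$ is a well defined entire function with values in $\mathfrak t$. The eigenvalues of $\ad\eta(s)$ are those of $\ad z(s)$, and they grow at most linearly. Therefore $\eta(s)=\Lambda+s\eta_1$ with $\eta_1\in\mathfrak t$. Differentiating at $s=0$, where we may take $g(0)=1$, gives $\eta_1\in c_0+[\Lambda,\bar\g]$. But $c_0\in[\Lambda,\bar\g]$, because $H_i=[e,Y_i]$. Thus $\eta_1\in\mathfrak t\cap[\Lambda,\bar\g]=0$, and the claim follows.

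Now \eqref{eq:inv} gives $f(c_0)=0$ whenever $\deg f>0$. So $c_0$ is nilpotent as well as semisimple, and $c_0=0$. Hence $c=e$, which is a contradiction.
\end{proof}

Thus $x(t)$ in \eqref{eq:x} is a power series, and $x(0)$ is a zero of $F$. We call a zero of $F$ in $e+\bo_-=\bigcup_\Psi\M_\Psi$ a \emph{balance}. It is convenient to classify the balances for all bandwidths at once.

\begin{proposition}\label{prop:bal}
For each $w\in W$ there is exactly one balance $x^w$ with $\mu(x^w)=w^{-1}\rv$. There are no other balances.
\end{proposition}

\begin{proof}
Let $x$ be a balance and $\mu=\mu(x)$. Then $(x,-\alpha_i(\mu))$ is a zero of $\tilde F$. By Lemma \ref{lem:back},
\[
R_ix:=\exp(-\alpha_i(\mu)\ad Y_i)\,x
\]
is again a balance, and $\mu(R_ix)=\mu-\alpha_i(\mu)H_i=s_i\mu$. It follows that $R_i^2=1$.

Suppose that the real part of $\mu$ is dominant. If $x_{-k}$ is the lowest nonzero component of $x$ and $k\ge0$, then $F(x)=0$ gives $[\mu,x_{-k}]=x_{-k}$. This is impossible, since the eigenvalues of $\ad\mu$ on $\bo_-$ have nonpositive real parts. Hence $x=e$.

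By (F2), every balance $x$ is therefore carried to $e$ by a product of the $R_i$ which depends only on $\mu(x)$. So $\mu(x)\in W\rv$, and $\mu(x)$ determines $x$. Conversely $e$ is a balance, and applying the $R_i$ to it produces every point of $W\rv$.
\end{proof}

Note that $R_ix^w=x^{ws_i}$, and that $\beta(\mu(x^w))=\hgt(w\beta)$ for every root $\beta$. We now find the bandwidth of $x^w$.

\begin{proposition}\label{prop:band}
The balance $x^w$ lies in $\M_\Psi$ if and only if $w\in W_\Psi$.
\end{proposition}

\begin{proof}
Put $\mu=w^{-1}\rv$. We work in the completion $\hat\g=\n_-\oplus\tilde\h\oplus\hat\n_+$, where $\hat\n_+=\prod_{k>0}\g_k$. We have $x^w=ge$, where $g$ is the product of the automorphisms which occur in a chain of maps $R_i$ from $e$ to $x^w$. By \eqref{eq:g}, the automorphism which takes a balance $x$ to $R_ix$ takes $\mu(x)-e$ to $s_i\mu(x)-e$. Hence $g(\rv-e)=\mu-e$.

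No root vanishes on $\mu$. So we can solve, degree by degree, for $\nu\in\hat\n_+$ such that $\gamma=\exp(\ad\nu)$ satisfies $\gamma\mu=\mu-e$. Also $\exp(\ad e)\rv=\rv-e$. The automorphism
\begin{equation}\label{eq:theta}
\theta=\gamma^{-1}g\exp(\ad e)
\end{equation}
of $\hat\g$ therefore satisfies $\theta\rv=\mu$ and $\theta e=\gamma^{-1}x^w$. From $[\rv,e]=e$ we get $[\mu,\theta e]=\theta e$, that is,
\[
\gamma^{-1}x^w=\sum_jy^{(j)}\qquad\text{with}\quad y^{(j)}\in\g_{w^{-1}\alpha_j}.
\]
All the $y^{(j)}$ are nonzero. Otherwise a nonzero element of $\tilde\h$ would commute with $\theta\rv$ and $\theta e$, whereas the common centralizer of $\rv$ and $e$ in $\hat\g$ is zero.

Both $\gamma$ and $\gamma^{-1}$ preserve $\HH_\Psi+\hat\n_+$. Hence $x^w\in\HH_\Psi$ if and only if each $w^{-1}\alpha_j$ lies in $\Sigma^+\cup(-\Psi)$. This says that $w$ sends no root of $\Sigma^+\setminus\Psi$ to a negative simple root, which is the definition of $W_\Psi$.
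\end{proof}

\section{The Laurent solutions and the $\tau$-functions}\label{sec:laurent}

\subsection{The Kowalevski exponents}
Let $w\in W_\Psi$ and $\mu=w^{-1}\rv$. The Kowalevski exponents of $x^w$ are the eigenvalues of the linearization of $F$ at $x^w$,
\begin{equation}\label{eq:K}
\K y=y-[\mu-e,y]+[y_0,x^w]\qquad(y\in V_\Psi).
\end{equation}

\begin{proposition}\label{prop:exp}
The eigenvalues of $\K$ are given by \eqref{eq:exp}. Exactly $D-d(w)$ of them are positive.
\end{proposition}

\begin{proof}
Let $\Psi\subset\Psi'$ be Hessenberg sets with $w\in W_\Psi$. The last term of \eqref{eq:K} lies in $\HH_\Psi$, so $\K$ acts on $V_{\Psi'}/V_\Psi=\HH_{\Psi'}/\HH_\Psi$ as $1-\ad\mu+\ad e$. This operator is triangular, with the eigenvalue $1+\hgt(w\beta)$ repeated $m_\beta$ times for each $\beta\in\Psi'\setminus\Psi$. Hence \eqref{eq:exp} holds for $\Psi$ if and only if it holds for $\Psi'$. Unions of Hessenberg sets are Hessenberg sets, so for each $w$ it suffices to treat a single $\Psi$.

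We use induction on the length of $w$. For $w=1$ we take $\Psi=\emptyset$, and then $\K$ is the identity of $\h$. Suppose that the formula holds for $w$ and that $m=\hgt(w\alpha_i)>0$. Choose an $i$-stable $\Psi$ with $w\in W_\Psi$. The involution $\sigma_i$ exchanges the zeros $(x^w,-m)$ and $(x^{ws_i},m)$ of $\tilde F$, so the linearizations of $\tilde F$ at these points are conjugate. Both are block triangular. The first has the exponents of $x^w$ together with $-m$, and the second has the exponents of $x^{ws_i}$ together with $m$. Thus the left side of \eqref{eq:exp} increases by $q^{-m}-q^m$ when $w$ is replaced by $ws_i$.

On the right side, $s_i$ permutes $\Psi\setminus\{\alpha_i\}$ and preserves multiplicities, and $\Inv(ws_i)=\{\alpha_i\}\cup s_i\Inv(w)$. So the right side increases by
\[
q^{1-m}-q^{1+m}+(1-q)(q^{-m}-q^m)=q^{-m}-q^m .
\]
This proves \eqref{eq:exp}. The terms of positive degree in that formula are
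\[
rq+\sum_{\beta\in\Psi\setminus\Inv(w)}m_\beta\,q^{1+\hgt(w\beta)}-(1-q)\sum_{\beta\in\Inv(w)}q^{-\hgt(w\beta)}.
\]
Inversions are real roots and have multiplicity one, so the value at $q=1$ is $D-d(w)$.
\end{proof}

\subsection{The free parameters}
In a Painlev\'e analysis one usually has to check a compatibility condition at each positive exponent. Here the $\C^\times$-action on $\Sol_\Psi$ makes this unnecessary.

\begin{proposition}\label{prop:param}
Let $w\in W_\Psi$. Then $\K$ is diagonalizable. Let $V^+$ be the sum of its eigenspaces with positive eigenvalues. The formal Laurent solutions of type $w$ are in bijection with the points $\xi\in V^+\cong\C^{D-d(w)}$. They all converge, and their coefficients are polynomials in $\xi$.
\end{proposition}

\begin{proof}
The solution $L^w=e+\sum_kt^{-k-1}x^w_{-k}$ is a fixed point of $\C^\times$ in $\Sol_\Psi$, and it is the point $x^w$ of the chart $U_1$. The unit circle acts on the tangent space by $\exp(\sqrt{-1}\,\vartheta\K)$, and so $\K$ is diagonalizable. By the theorem of Cartan and Bochner, a holomorphic action of a compact group is linear in suitable coordinates near a fixed point. Hence there is a biholomorphic map $\Phi$ from a neighborhood of $x^w$ in $\M_\Psi$ onto a ball in $V_\Psi$, for an invariant Hermitian norm, such that
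\[
\Phi(x^w)=0\qquad\text{and}\qquad d\Phi(F)=\K\Phi .
\]
A formal power series $x(t)$ with $x(0)=x^w$ solves \eqref{eq:F} if and only if $y=\Phi(x(t))$ solves $t\dot y=\K y$. The solutions of this equation without constant term are the polynomials $y=t^{\K}\xi$ with $\xi\in V^+$. So the solutions of type $w$ are $x(t)=\Phi^{-1}(t^{\K}\xi)$, and the assertions follow.
\end{proof}

By Proposition \ref{prop:mero} we may now identify a Laurent solution with its meromorphic continuation. This gives the decomposition
\[
\Sol_\Psi=\bigsqcup_{w\in W_\Psi}\LL_w .
\]
A solution of type $1$ has holomorphic $a(t)$. It is then itself holomorphic, because \eqref{eq:KT} is linear in $L$ once $a$ is given. Thus $\LL_1=U_0\cong\M_\Psi$.

\subsection{The $\tau$-functions}
Put $k_j(w)=\hgt(\varpi_j-w\varpi_j)$. These nonnegative integers satisfy
\begin{equation}\label{eq:k}
k_j(1)=0,\qquad k_j(ws_i)=k_j(w)+\delta_{ij}\hgt(w\alpha_i).
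\end{equation}
It follows that $\sum_jk_j(w)H_j=\rv-w^{-1}\rv$, and so they determine $w$.

\begin{proposition}\label{prop:tau}
A solution of type $w$ has $b_j=-k_j(w)t^{-2}+O(1)$. Consequently, for every $L\in\Sol_\Psi$ there are entire functions $\tau_j$ with $b_j=\frac{d^2}{dt^2}\ln\tau_j$, and $\tau_j$ has a zero of order $k_j(w)$ at each point where $L$ has type $w$.
\end{proposition}

\begin{proof}
We use induction on the length of $w$, for all $\Psi$ at once. The case $w=1$ is clear. Otherwise choose $i$ with $\hgt(w\alpha_i)=-m<0$, and enlarge $\Psi$ to an $i$-stable set. Let $\phi$ be a nonzero local solution of \eqref{eq:ric}, and let $L'$ be as in Lemma \ref{lem:back}. Since $\phi H_i=a-a'$, Proposition \ref{prop:mero} shows that $\phi$ is meromorphic on $\C$. The function $\chi=1/\phi$ satisfies
\[
\dot\chi-\alpha_i(a)\chi=-1,\qquad \alpha_i(a)=\frac{1+m}{t}+O(1).
\]
If $\chi=ct^n+\cdots$ with $c\ne0$, the left side is $(n-1-m)ct^{n-1}+O(t^n)$. This forces $n=1$ and $c=1/m$. So $\phi=m/t+O(1)$, and $L'$ has the shorter type $ws_i$. The first assertion now follows from $b_j=b_j'+\delta_{ij}\dot\phi$ and \eqref{eq:k}. Applying it at every pole and integrating twice gives the second.
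\end{proof}

\begin{proposition}\label{prop:cells}
Each $\LL_w$ is a locally closed submanifold of $\Sol_\Psi$, biholomorphic to $\C^{D-d(w)}$. The integral cohomology of $\Sol_\Psi$ is free, with one generator of degree $2d(w)$ for each $w\in W_\Psi$.
\end{proposition}

\begin{proof}
Take a circle about $0$ which contains no pole of $L$. By Proposition \ref{prop:tau}, the integral
\begin{equation}\label{eq:int}
-\frac1{2\pi\sqrt{-1}}\oint t\,b_j(t)\,dt
\end{equation}
is the sum of the numbers $k_j$ over the poles inside. It is an integer, and so it is constant near $L$ in $\Sol_\Psi$. Using a small circle, we see that a solution near a point of $\LL_w$ has a type $v$ with $k_j(v)\le k_j(w)$ for all $j$. Hence the union $\Sol^{(m)}$ of the $\LL_w$ with $\sum_jk_j(w)\le m$ is open, and each $\LL_w$ with $\sum_jk_j(w)=m$ is closed in $\Sol^{(m)}$.

We next show that $\LL_w$ coincides with $\Phi^{-1}(V^+)$ near $L^w$ in the chart $U_1$. If $\xi\in V^+$ lies in the ball, then so does $t^\K\xi$ for $|t|\le1$, and hence $\Phi^{-1}(\xi)\in\LL_w$. Conversely, let $L\in\LL_w$ be close to $L^w$. By \eqref{eq:int} on the unit circle, $L$ has no pole with $0<|t|\le1$. Then $x(t)$ is holomorphic on the unit disc, and it stays close to $x^w$ by the maximum principle. So $\Phi(x(t))=t^\K\xi$ holds up to $t=1$, and $\Phi(x(1))=\xi\in V^+$.

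The bijection $V^+\to\LL_w$ is $\C^\times$-equivariant, and $\C^\times$ contracts $\LL_w$ to $L^w$. It is therefore a biholomorphic map onto a submanifold. By the Thom isomorphism, $H^*(\Sol^{(m)},\Sol^{(m-1)})$ is free, with one generator of degree $2d(w)$ for each $w\in W_\Psi$ with $\sum_jk_j(w)=m$. All degrees are even, so the long exact sequences split into short ones. The filtration is finite by Proposition \ref{prop:regions} below, whose proof is independent of this section.
\end{proof}

\subsection{The last subdiagonal}
The dimension formula also tells which entries of the $\ell$-th subdiagonal can be nonzero.

\begin{proposition}\label{prop:top}
Let $\Psi=\Psi_\ell$ and $w\in W_\Psi$, and let $\beta$ be a root of height $\ell$. The set of solutions in $\LL_w$ whose component in $\g_{-\beta}$ vanishes identically is
\begin{enumerate}
\item all of $\LL_w$, if $\hgt(w\beta)<-1$;
\item empty, if $\hgt(w\beta)=-1$;
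\item an affine space of codimension $m_\beta$, if $\hgt(w\beta)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
This set is the space of solutions of type $w$ for the Hessenberg set $\Psi'=\Psi\setminus\{\beta\}$, and it is closed in $\LL_w$. We have $w\notin W_{\Psi'}$ exactly in case (2). In the other cases, Proposition \ref{prop:cells} for $\Psi'$ gives the codimension $0$ if $\beta\in\Inv(w)$, and $m_\beta$ otherwise.
\end{proof}

In particular, some solution of type $w$ has all these components nonzero if and only if $\hgt(w\beta)\ge-1$ for all $\beta$ of height $\ell$. Condition (b) of the Introduction says that case (2) occurs for some $\beta$. This is equivalent to $w\notin W_{\Psi_{\ell-1}}$, that is, to every solution in $\LL_w$ having bandwidth exactly $\ell$.

\section{The families of solutions and the arrangement $\mathcal A_\Psi$}\label{sec:regions}
The following statement is known in finite type \cite{ST} and for the Shi arrangements \cite{Shi,T,DFHM}. We give a proof which covers all Hessenberg sets.

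\begin{proposition}\label{prop:regions}
Each region of $\mathcal A_\Psi$ contains exactly one point $w^{-1}\rv$ with $w\in W_\Psi$. This region is separated from $\rv$ by $d(w)$ hyperplanes. In particular, $W_\Psi$ is finite.
\end{proposition}

\begin{proof}
The roots which separate $w^{-1}\rv$ from $\rv$ are those of $\Inv(w)$, which gives the second assertion. The chambers of $u$ and $s_iu$ are adjacent along the wall $u^{-1}\alpha_i=0$. Write $u\to s_iu$ if $-u^{-1}\alpha_i\in\Sigma^+\setminus\Psi$. An arrow decreases the length and stays in the same region, and $W_\Psi$ is the set of elements with no outgoing arrow. Since regions are convex, any two elements in the same region are joined by a chain of arrows and reversed arrows.

By Newman's diamond lemma, it remains to show that two arrows $u\to s_iu$ and $u\to s_ju$ can be continued to a common element. Both $s_i$ and $s_j$ are left descents of $u$. So they generate a finite group, with longest element $w_{ij}$, and $u=w_{ij}u'$ with the lengths adding. The two reduced words of $w_{ij}$ give descending chains from $u$ to $u'$, one through $s_iu$ and one through $s_ju$. These chains cross the walls of the roots $-u^{-1}\alpha$, where $\alpha$ is a positive root in the span of $\alpha_i$ and $\alpha_j$.

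The root spaces of these roots lie in the subalgebra generated by $\g_{-u^{-1}\alpha_i}$ and $\g_{-u^{-1}\alpha_j}$. It is contained in $\bigoplus_{\beta\in\Sigma^+\setminus\Psi}\g_\beta$, which is an ideal of $\n_+$. Hence every step of the two chains is an arrow.
\end{proof}

\section{The $\ell$-KT hierarchy of finite type}\label{sec:finite}
Let $\g$ be of finite type. Let $\mathcal G$ be its adjoint group, with subgroups $\N^\pm$ and $\B^+$, and let $I_1,\dots,I_r$ be the Chevalley invariants. Fix $L^0\in e+\bo_-$ and put $\Theta(\mathbf t)=\sum_kt_k\nabla I_k(L^0)$, where $\nabla I_1(L^0)=L^0$ and $t_1=t$. As in \cite{KX,X}, an element $n\dot w$ with $n\in\N^-$ defines a solution of the full Kostant-Toda hierarchy by the factorization
\begin{equation}\label{eq:fact}
\exp(\Theta(\mathbf t))\,n\dot w=u(\mathbf t)b(\mathbf t),\qquad
L(\mathbf t)=\Ad(u(\mathbf t))^{-1}L^0=\Ad\bigl(b(\mathbf t)(n\dot w)^{-1}\bigr)L^0,
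\end{equation}
with $u\in\N^-$ and $b\in\B^+$. We first check that the two meanings of $w$ agree (cf. \cite{FH,X}).

\begin{lemma}
For $\mathbf t=(t,0,\dots,0)$ with $t\ne0$ small, the factorization \eqref{eq:fact} exists, and it gives a Laurent solution of type $w$.
\end{lemma}

\begin{proof}
Put $\mu=w^{-1}\rv$. In \eqref{eq:theta} we now have $g\in\N^-$ and $\gamma\in\N^+$. The element $\theta\dot w$ centralizes the regular element $\mu$, and so it lies in the maximal torus. Hence $\exp(e)\dot w\in\N^-\B^+$. The function
\[
t^{-\rv}\exp(tL^0)\,n\dot w\,t^{\mu}=\bigl(t^{-\rv}\exp(tL^0)\,n\,t^{\rv}\bigr)\dot w
\]
is holomorphic at $t=0$, with the value $\exp(e)\dot w$. So it factors as $\tilde u(t)\tilde b(t)$ with holomorphic factors, and $b=t^{\rv}\tilde b\,t^{-\mu}$. Since $\dot bb^{-1}=e+a$, the residue of $a$ is $\rv-\mu$.
\end{proof}

The space $\HH_\Psi$ is stable under $\B^+$. By \eqref{eq:fact}, the points of the Bruhat cell which give solutions of the $\Psi$-KT hierarchy therefore form the set
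\[
Z_w=\{g\B^+\in\N^-\dot w\B^+/\B^+:\ \Ad(g)^{-1}L^0\in\HH_\Psi\}.
\]
This is the intersection of the cell with the Hessenberg variety of $L^0$.

\begin{proposition}\label{prop:finite}
For every $L^0\in e+\bo_-$, the set $Z_w$ is nonempty if and only if $w\in W_\Psi$. In this case it has pure dimension $|\Psi\setminus\Inv(w)|$. It is the whole cell if and only if, in addition, $\Sigma^+\setminus\Psi\subset\Inv(w)$.
\end{proposition}

\begin{proof}
By Kostant's theorem \cite[Theorem 1.2]{Ko}, $\N^-$ acts simply transitively on each fiber of $\pi=(I_1,\dots,I_r):e+\bo_-\to\C^r$. Hence $n\mapsto\Ad(n)^{-1}L^0$ identifies $\{n\in\N^-:n\dot w\B^+\in Z_w\}$ with the fiber of $\pi$ over $\pi(L^0)$ in
\[
E=(e+\bo_-)\cap\Ad(\dot w)\HH_\Psi .
\]
The space $\Ad(\dot w)\HH_\Psi$ is the sum of $\h$ and some root spaces. So $E$ is nonempty if and only if it contains $e$, that is, if and only if $w\in W_\Psi$. In this case $E$ is an affine space which contains $e+\h$, and
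\[
\dim E=r+|\Inv(w)|+|\Psi\setminus\Inv(w)|.
\]

Take $e$ as the origin of $E$. The $I_k$ are weighted homogeneous on $E$ with positive weights, so every component of their common zero set contains $e$. Since $I_k(e+a)=I_k(a)$, this zero set meets the $r$-dimensional subspace $e+\h$ only at $e$. It therefore has codimension $r$, and the $I_k$ form a homogeneous regular sequence on $E$. Hence all fibers of $\pi|_E$ are nonempty and of pure dimension $\dim E-r$.

Finally, the map $n\mapsto n\dot w\B^+$ is a trivial bundle with fibers of dimension $|\Inv(w)|$, and the cell has dimension $|\Sigma^+\setminus\Inv(w)|$.
\end{proof}

\subsection{Example: type $A_4$}
In type $A$ we have $\hgt(w(\varepsilon_i-\varepsilon_j))=w(j)-w(i)$. The permutation $w=(3,5,2,4,1)$ satisfies (a) and (b) for $\ell=2$. The only root of height greater than $2$ which is not an inversion is $\varepsilon_1-\varepsilon_4$. So, for every spectrum, the $2$-banded solutions form a hypersurface in the three-dimensional cell. For nilpotent $L^0$ this agrees with the single constraint found in \cite[Section 6.1]{KX}. It also shows that \cite[Theorem 1.4]{KX} must be read as a statement about suitable points of the cell.

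\section{The $\ell$-KT lattice of affine type}\label{sec:affine}
Let $\g$ be of affine type. For $\ell=1$, the arrangement consists of the $r+1$ walls of a simplex and has $2^{r+1}-1$ regions. The corresponding elements $w$ are the longest elements of the proper standard parabolic subgroups, and we recover the classification of \cite{AvM91}. For larger $\ell$, elements of full support appear.

\begin{corollary}\label{cor:shi}
Let $\g$ be of untwisted affine type with Coxeter number $h$, and let $\ell=kh-1$ or $kh$ with $k\ge1$. Then $|W_{\Psi_\ell}|=(kh+1)^r$. In type $A^{(1)}_{n-1}$ with $\ell=n-1$ or $n$, we have
\[
\sum_{w\in W_{\Psi_\ell}}q^{d(w)}=\sum_{c}q^{c_1+\dots+c_n},
\]
where $c$ runs over the parking functions, that is, the sequences of $n$ nonnegative integers whose increasing rearrangement is termwise at most $(0,1,\dots,n-1)$.
\end{corollary}

\begin{proof}
The primitive imaginary root $\delta$ has height $h$. The real roots in $\Psi_\ell$ are $\alpha+m\delta$ for $0\le m<k$ and $-\alpha+m\delta$ for $1\le m\le k$, where $\alpha$ is a positive root of the finite root system. Since $\delta=h$ on $\rv+\h_{\mathbb R}$, the hyperplanes are $\alpha=mh$ with $-k<m\le k$. Up to scale this is the extended Shi arrangement, which has $(kh+1)^r$ regions (\cite{Shi} for $k=1$, and \cite{Y} in general). In type $A$ with $k=1$, the Pak-Stanley labeling \cite{S} is a bijection from the regions to the parking functions. It takes the number of hyperplanes separating a region from the fundamental alcove to $c_1+\dots+c_n$. Now apply Proposition \ref{prop:regions}.
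\end{proof}

\subsection{Example: the $2$-KT lattice of type $A_2^{(1)}$}
Here $r=2$, the set $\Psi_2$ consists of the six roots $\alpha_i$ and $\delta-\alpha_i$, and $D=8$. There are $16$ families. The table lists one in each orbit of the symmetry group of the Dynkin diagram. Its entries are obtained from \eqref{eq:exp} and \eqref{eq:k}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w$ & orbit size & $\hgt(w\alpha_i)_{i=0,1,2}$ & $(k_0,k_1,k_2)$ & $\dim\LL_w$ & Kowalevski exponents\\
\hline
$1$ & 1 & $(1,1,1)$ & $(0,0,0)$ & 8 & $1,1,2,2,2,3,3,3$\\
$s_1$ & 3 & $(2,-1,2)$ & $(0,1,0)$ & 7 & $-1,1,2,2,2,3,3,5$\\
$s_1s_2$ & 6 & $(4,1,-2)$ & $(0,1,2)$ & 6 & $-2,-1,1,2,3,3,5,6$\\
$s_1s_2s_1$ & 3 & $(5,-1,-1)$ & $(0,2,2)$ & 5 & $-2,-1,-1,2,3,5,5,6$\\
$s_1s_2s_1s_0$ & 3 & $(-5,4,4)$ & $(5,2,2)$ & 5 & $-5,-2,-1,2,3,5,6,9$\\
\hline
\end{tabular}
\end{center}

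The Poincar\'e polynomial of the space of solutions is $1+3q^2+6q^4+6q^6$. In the fourth row $\hgt(w(\alpha_1+\alpha_2))=-2$, so one entry of the second subdiagonal vanishes on the whole family by Proposition \ref{prop:top}. In the last row all three $\tau$-functions vanish at the same time, which cannot happen in the tridiagonal periodic lattice.

\begin{remark}
The fourth row shows that, in affine type, a family may be confined to degenerate Lax matrices. We have not determined which families occur on a prescribed spectral curve, which would be the affine counterpart of Theorem \ref{thm:finite}.
\end{remark}

\appendix
\section{The meromorphic continuation of the solutions}\label{app}
We prove Proposition \ref{prop:mero}. By (F1) and a faithful representation of $\bar\g$, we regard $L$ as a matrix Laurent polynomial in $\zeta$. Let $L(t)$ be a solution near $t=0$, and put $G(t)=\exp(tL(0))$. Define $v(t,\zeta)$ by
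\[
\dot v=-L_-v,\qquad v(0,\zeta)=1 .
\]
Then $v=1+\sum_{k\ge1}v_k(t)\zeta^{-k}$ is holomorphic in $\zeta^{-1}$. Since $\dot L=-[L_-,L]$, we have $L=vL(0)v^{-1}$. It follows that $\frac{d}{dt}(vG)=(e+a)vG$, and so $vG$ is holomorphic in $\zeta$.

Let $P_-$ be the projection onto the negative Fourier modes in the space of matrix-valued $L^2$ functions on $|\zeta|=1$. On its image define $T(t)y=P_-(yG(t))$. Then
\[
T(t)(v-1)=-P_-G(t)
\]
for small $t$. Each $T(t)$ is a Toeplitz operator with a continuous invertible symbol, and hence is Fredholm. The family is entire in $t$, and $T(0)=1$. By the analytic Fredholm theorem, $T(t)^{-1}$ is meromorphic on $\C$. So the $v_k(t)$ extend meromorphically to $\C$. Each coefficient of $vL(0)v^{-1}$ is a polynomial in finitely many $v_k$, and the proposition follows. \qed

\end{document}
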